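# A short proof of Millès's criterion for André–Quillen cohomology to be an Ext functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Millès related four conditions on an operad, the first being that its André–Quillen cohomology is an Ext functor over the enveloping algebra. He proved that they are equivalent for PBW-operads. We give an elementary proof of his theorem with a stronger conclusion: a PBW-operad satisfies all four conditions. The same argument proves his conjecture on cofibrant operads when there are no nullary operations. With nullary operations the conjecture is false.

## 1. Results and earlier work

Let $P$ be a dg operad over a field $k$ of characteristic $0$. A $P$-algebra $A$ has an enveloping algebra $U(A)$, a module of Kähler differentials $\Omega(A)$, and a cotangent complex $L(A)$ with a comparison map $\varepsilon_A\colon L(A)\to\Omega(A)$. In response to a question of Pirashvili, Millès [M] studied the following properties. The terms are recalled in §2.

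- $(P_0)$ The map $\varepsilon_A^*\colon \operatorname{Ext}^\bullet_{U(A)}(\Omega(A),M)\to H_P^\bullet(A,M)$ is an isomorphism for all algebras $A$ and all $A$-modules $M$.
- $(P_1)$ The map $\varepsilon_A$ is a quasi-isomorphism for all $A$.
- $(P_2)$ The map $\mathbb L_P\to\mathbf\Omega_P$, from the functorial cotangent complex to the functorial module of Kähler differentials, is a quasi-isomorphism.
- $(P_3)$ The module of obstructions $\mathbb O_P$ is acyclic.

As in [M], the last two properties are defined for augmented operads.

**Theorem 1.** *Let $P$ be a dg operad.*

*(a) $(P_0)\Leftrightarrow(P_1)$. This equivalence holds for each algebra separately.*

*(b) If $P$ is augmented, then $(P_1)\Rightarrow(P_2)\Leftrightarrow(P_3)$.*

*(c) If $P$ is a PBW-operad, then all four properties hold. In particular, they are equivalent.*

This contains Millès's main result [M, Theorem A], which consists of (a), (b) and the equivalence in (c).

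**Earlier proofs.** The substantial part is (c). I know two earlier routes to it.

1. Millès proves $(P_2)\Rightarrow(P_1)$ for PBW-operads. Using bar resolutions, he computes the twisted differential on the cotangent complex of an arbitrary algebra. He then constructs spectral sequences for $L(A)$ and $\Omega(A)$, identifies their initial pages with those of a trivial algebra, and compares them using $(P_2)$.

2. Fresse [F, Theorem 17.3.4] proves $(P_0)$ when the right $P$-modules representing $U$ and $\Omega$ are cofibrant. This rests on his model category of right modules and his homotopy invariance theorem for relative composition products. Dotsenko and Tamaroff [DT] identify PBW properties with freeness of right modules; see [K] for $U$ and [DF] for $\Omega$. For operads with zero differential, these results can be combined to give (c).

**What is new.** We observe that the PBW hypotheses and the five lemma show directly that $U$ and $\Omega$ preserve quasi-isomorphisms. Then $(P_1)$ follows by a change of rings. That last step is classical: it underlies Fresse's theorem and appears in [H, §3.3]. We prove it here in a few lines.

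The resulting proof of (c) works for all dg PBW-operads and with any resolution. Compared with the first route, it removes the bar resolution, the twisted differential, the spectral sequences and the hypothesis $(P_2)$. Compared with the second, it removes the freeness criterion and the homotopy theory of right modules. Parts (a) and (b) are formal, as they are in [M].

The method also gives the following result.

**Theorem 2.** *(a) Every cofibrant dg operad $P$ with $P(0)=0$ satisfies $(P_0)$.*

*(b) Let $P'\to P$ be a quasi-isomorphism of operads, with $P'$ cofibrant and $P'(0)=0$. For every $P$-algebra $A$ and every $A$-module $M$,*
$$H_P^\bullet(A,M)\cong \operatorname{Ext}^\bullet_{U_{P'}(A)}(\Omega_{P'}(A),M).$$

Millès treats cobar constructions by an explicit contracting homotopy and conjectures $(P_0)$ for all cofibrant operads [M, §6.3]. Part (a) proves the conjecture when $P(0)=0$, and an example in §4 shows that this restriction cannot be dropped. For a Koszul operad $P$, with the usual convention $P(0)=0$, taking $P'=P_\infty$ in (b) gives [M, Theorem B].

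No result of [M] is used below.

## 2. Definitions and standard facts

Differentials are written $\partial$, and Koszul signs are understood. Complexes may be unbounded. The proofs also apply if operads and algebras are required to be non-negatively graded, since the resolutions can then be chosen that way.

### Three elementary facts

All filtrations are increasing and exhaustive, with $F_{-1}=0$. The five lemma and passage to the union give:

**(F)** A filtered chain map is a quasi-isomorphism if its associated graded map is.

A dg $\mathbb S$-module $N$ defines the Schur functor $N(V)=\bigoplus_n N(n)\otimes_{\mathbb S_n}V^{\otimes n}$. The Künneth formula and exactness of coinvariants give:

**(S1)** $N(V)$ preserves quasi-isomorphisms in each of the variables $N$ and $V$.

Grading by multidegree in the basis vectors of $k^n$ gives:

**(S2)** $N(n)$ is the multilinear direct summand of $N(k^n)$, naturally in $N$.

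### Enveloping algebras and differentials

The algebra $U(A)$, written $A\otimes^P k$ in [M], is spanned by multilinear, equivariant symbols $p(a_1,\dots,a_n,-)$ with $p\in P(n+1)$. Its relations are
$$(p\circ_i q)(\dots,b_1,\dots,b_m,\dots,-)=p(\dots,q(b_1,\dots,b_m),\dots,-)\qquad(i\le n).$$
Multiplication is substitution into the blank. An $A$-module is a left dg $U(A)$-module.

The $A$-module $\Omega(A)$ is generated by symbols $da$, linear in $a$, subject to the Leibniz rule
$$d\bigl(p(a_1,\dots,a_n)\bigr)=\sum_i p(a_1,\dots,da_i,\dots,a_n).$$
Its differential satisfies $\partial(da)=d(\partial a)$. It represents derivations out of $A$.

### The cotangent complex

A *resolution* of $A$ is a surjective quasi-isomorphism of algebras $R\to A$ of the following form. As a graded algebra, $R=P(X)$ is free on a complex $X$, filtered by subcomplexes $X_i$, and
$$(\partial_R-\partial_X)(X_i)\subset P(X_{i-1}).$$
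One constructs resolutions by successively adjoining generators to kill cycles [H, §2.2]. Put
$$L(A)=U(A)\otimes_{U(R)}\Omega(R),\qquad H_P^\bullet(A,M)=H^\bullet\operatorname{Der}(R,M).$$
The map $R\to A$ induces the surjection $\varepsilon_A\colon L(A)\to\Omega(A)$. As usual for derived functors, these definitions do not depend on $R$, up to isomorphism in the derived category.

Derivations out of a free algebra are freely determined on generators. Hence, as graded modules,
$$\Omega(R)=U(R)\otimes X,\qquad L(A)=U(A)\otimes X.$$
For $x\in X_i$, the Leibniz rule gives $\partial(dx)\equiv d(\partial_Xx)$ modulo $U(R)\otimes X_{i-1}$. So the $X_i$ filter both modules by dg submodules, and
$$\operatorname{gr}\Omega(R)=U(R)\otimes\operatorname{gr}X,\qquad \operatorname{gr}L(A)=U(A)\otimes\operatorname{gr}X \tag{1}$$
with the tensor product differentials. In particular $L(A)$ is a semifree module, so
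$$H_P^\bullet(A,M)=H^\bullet\operatorname{Hom}_{U(A)}(L(A),M)=\operatorname{Ext}^\bullet_{U(A)}(L(A),M). \tag{2}$$

### The functorial objects

The constructions above use only tensor products and colimits. They therefore make sense for $P$-algebras in $\mathbb S$-modules. They also commute with evaluation $N\mapsto N(V)$, which preserves tensor products and colimits.

Let $P$ be augmented. Write $V^{\rm tr}$ for a complex $V$ on which $P$ acts through the augmentation. The unit $\mathbb S$-module $I$ is a trivial algebra in the same way, and $I(V)=V^{\rm tr}$. Thus
$$U(V^{\rm tr})=U(I)(V),\qquad \Omega(V^{\rm tr})=\Omega(I)(V). \tag{3}$$
Choose a resolution $Q\to I$ in $\mathbb S$-modules. The objects in $(P_2)$ and $(P_3)$ are
$$\mathbb L_P=L(I),\qquad \mathbf\Omega_P=\Omega(I),\qquad \mathbb O_P=\ker\varepsilon_I.$$

*Agreement with [M, §5].* This paragraph only translates notation. Millès takes $Q$ to be a twisted composite $P\circ_\alpha C$. For example, $C$ may be the bar construction of $P$, filtered by the number of vertices. His formula for $\mathbb L_P$ is
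$$\bigl(P\circ_{(1)}(C\circ P)\bigr)\circ_P I=U(I)\otimes C.$$
Write $\Delta c=\sum(c_0;c_1,\dots,c_r)$, and let $\eta\colon C\to I$ be the counit. In $Q$ we have $\partial c=\partial_Cc-\sum\alpha(c_0)(c_1,\dots,c_r)$. The Leibniz rule therefore gives, in $L(I)$,
$$\partial(dc)=d(\partial_Cc)-\sum\sum_j\alpha(c_0)(\eta c_1,\dots,dc_j,\dots,\eta c_r).$$
This is his differential: the double sum is his term $\delta^l$, and his term $\delta^r$ is killed by $-\circ_PI$. His coequalizer for $\mathbf\Omega_P$ is the presentation of $\Omega(I)$ by the Leibniz rule.

### PBW-operads

Let $P=\bigoplus_{w\ge0}P^{(w)}$ be a weight graded dg operad with $P^{(0)}=I$. Filter $U(A)$ and $\Omega(A)$ by the weight of $p$ in the symbols $p(a_1,\dots,a_n,-)$ and $p(a_1,\dots,a_n,da)$.

For $G=U$ or $\Omega$, the relations defining $G(A^{\rm tr})$ are the top-weight parts of those defining $G(A)$. This gives a natural surjection of complexes
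$$\theta_A\colon G(A^{\rm tr})\longrightarrow\operatorname{gr}G(A).$$
The operad is a *PBW-operad* if both maps are isomorphisms for every $A$.

These are the identifications used in Millès's proof [M, §5.6], although his definition does not name the maps. Any other natural isomorphisms would serve equally well below. The appendix shows that, for finitely generated operads, naturality need not be assumed.

## 3. Proof of Theorem 1

**(a)** Let $K$ be the cone of $\varepsilon_A$. By (2) and the long exact sequence, $\varepsilon_A^*$ is an isomorphism for all $M$ if and only if $\operatorname{Ext}^\bullet_{U(A)}(K,M)=0$ for all $M$. This holds if $K$ is acyclic. Conversely, taking $M=K$ shows that the identity of $K$ is zero in the derived category, so $K$ is acyclic.

**(b)** By (S1), evaluating $Q\to I$ at $k^n$ gives a resolution of the trivial algebra $k^n$. Its comparison map is $\varepsilon_I$ evaluated at $k^n$. Under $(P_1)$ this map is a quasi-isomorphism. By (S2), so is the arity $n$ component of $\varepsilon_I$, which proves $(P_2)$. Since $\varepsilon_I$ is surjective, it is a quasi-isomorphism exactly when its kernel is acyclic. Hence $(P_2)\Leftrightarrow(P_3)$.

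**(c)** We use the following lemma, valid for any dg operad.

**Lemma.** *If $U$ and $\Omega$ preserve quasi-isomorphisms of algebras, then $(P_1)$ holds.*

*Proof.* For a resolution $R\to A$, consider
$$\Omega(R)\xrightarrow{\ j\ }L(A)\xrightarrow{\ \varepsilon_A\ }\Omega(A),\qquad j(\omega)=1\otimes\omega.$$
The composite is a quasi-isomorphism by the hypothesis on $\Omega$. By (1), $\operatorname{gr}j$ is the quasi-isomorphism $U(R)\to U(A)$ tensored over $k$ with $\operatorname{gr}X$. So $j$ is a quasi-isomorphism by (F), and therefore so is $\varepsilon_A$. ∎

Now let $P$ be a PBW-operad, let $G=U$ or $\Omega$, and let $f\colon A\to B$ be a quasi-isomorphism of algebras. The PBW isomorphisms and (3) identify $\operatorname{gr}G(f)$ with the Schur functor $G(I)$ applied to $f$. This is a quasi-isomorphism by (S1), so $G(f)$ is one by (F). The Lemma gives $(P_1)$, and (a) and (b) give the other three properties. ∎

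## 4. Proof of Theorem 2

This section is not needed for Theorem 1.

When resolving an operad or an algebra by killing cycles, we can assign weights to the generators as we go. Give each new generator a positive integer weight larger than the total weight of each of the finitely many monomials in its boundary. The differential of every generator then has strictly smaller weight.

**(a)** By the Lemma and Theorem 1(a), it suffices to show that $U$ and $\Omega$ preserve quasi-isomorphisms. For $U$ this goes back to Hinich [H]. We prove both statements.

Choose a surjective quasi-isomorphism $r\colon\widetilde P\to P$, where $\widetilde P$ is free as a graded operad on an $\mathbb S$-module $E$ weighted as above. Since $P(0)=0$, we can take $E(0)=0$. Since $P$ is cofibrant, $r$ has a section. Applying the section and $r$ to the defining symbols exhibits $U_P(A)$ and $\Omega_P(A)$ as natural retracts of $U_{\widetilde P}(r^*A)$ and $\Omega_{\widetilde P}(r^*A)$. So we may assume $P=\widetilde P$.

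Put $W=\bigoplus_nE(n+1)\otimes_{\mathbb S_n}A^{\otimes n}$, and ignore differentials for the moment. As $P$ is free, an $A$-module structure on $M$ is an arbitrary linear map $W\otimes M\to M$. Hence $U(A)$ is the tensor algebra $T(W)$.

The Leibniz rule need only be imposed for the generating operations. Thus $\Omega(A)$ is the cokernel of
$$\rho\colon T(W)\otimes E(A)\to T(W)\otimes A,\qquad \rho(u\otimes y)=u\,\nabla(y)-u\otimes\gamma(y).$$
Here $\gamma\colon E(A)\to A$ evaluates operations, and $\nabla\colon E(A)\to W\otimes A$ is given by
$$\nabla(e\otimes a_1\otimes\dots\otimes a_n)=\sum_i\pm\, e(a_1,\dots,a_{i-1},-,a_{i+1},\dots,a_n)\otimes a_i.$$
Following $\nabla$ by the map that puts $a_i$ back into the blank gives multiplication by $n$ in arity $n$. Since $E(0)=0$ and $k$ has characteristic $0$, the map $\nabla$ is injective.

Filter by total weight in $E$, giving elements of $A$ weight $0$. The weight-preserving part of $\rho$ is $\rho_0(u\otimes y)=u\nabla(y)$, and the other term lowers weight. The map $\rho_0$ is injective, because $\nabla$ and concatenation $T(W)\otimes W\to T(W)$ are injective. So the leading term of $\rho(z)$ is $\rho_0$ of the leading term of $z$. Consequently
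$$\operatorname{gr}U(A)=T(W),\qquad \operatorname{gr}\Omega(A)=\operatorname{coker}\rho_0.$$

The differential of $P$ lowers weight, and evaluating operations in $A$ cannot raise it. The differentials on these two graded objects therefore come from $A$ alone. Both are Schur functors of the underlying complex of $A$, since $\rho_0$ is induced by a map of $\mathbb S$-modules. By (S1) and (F), $U$ and $\Omega$ preserve quasi-isomorphisms.

**(b)** Write $\varphi\colon P'\to P$ for the given map. Choose a resolution $R'=P'(X)\to A$ over $P'$, with weighted generators as above. Let $R=P(X)$, with the differential on generators obtained by applying $\varphi$ to that of $R'$. The resolution factors as $R'\to R\to A$.

Filter $R'$ and $R$ by total weight in $X$. The associated graded map is $\varphi(X)\colon P'(X)\to P(X)$, where $X$ now has zero differential. By (S1) and (F), $R'\to R$ is a quasi-isomorphism. Hence $R\to A$ is a resolution over $P$.

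Restriction $\operatorname{Der}_P(R,M)\to\operatorname{Der}_{P'}(R',M)$ is a chain map. It is bijective because both sides are $\operatorname{Hom}_k(X,M)$ as graded spaces. Thus $H_P^\bullet(A,M)\cong H_{P'}^\bullet(A,M)$, and (a) applied to $P'$ finishes the proof. ∎

**Example: nullary operations must be excluded.** Let $P$ be the free operad on one constant $c$ of degree $0$. It is cofibrant. Take $A=0$, so that $U(A)=k$ and $\Omega(A)=0$. A resolution is $R=P(kx)=kc\oplus kx$ with $\partial x=c$. Then $L(A)=k\,dx$ is not acyclic, so $(P_1)$ and $(P_0)$ fail.

## Appendix. Naturality in the PBW condition

This remark is not used above. Its argument is in the spirit of [DT].

*Let $P$ be weight graded, with $P^{(0)}=I$ and each $P^{(w)}$ of finite total dimension. Let $G=U$ or $\Omega$. If $G(A^{\rm tr})$ and $\operatorname{gr}G(A)$ are abstractly isomorphic as weight graded spaces for every finite-dimensional $A$, then $\theta_A$ is an isomorphism for every $A$.*

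*Proof.* Regard $P$ as the free algebra on $I$. Choose a weight-preserving section of $G(P)\to G(I)$ as graded $\mathbb S$-modules. It gives natural linear maps
$$\psi_A\colon G(I)(A)\to G(P)(A)=G(P(A))\to G(A).$$
These are filtered, with $\operatorname{gr}\psi_A=\theta_A$. Since $\theta_A$ is surjective, $\psi_A$ is surjective on each filtration step. So $\psi_A$ is bijective if and only if $\theta_A$ is.

By counting dimensions, both are bijective for finite-dimensional $A$. For a finite-dimensional complex $V$, the map $\psi_{P(V)}$ preserves total weight. In total weights at most $w$ it agrees with $\psi$ for the finite-dimensional algebra $P(V)/P^{(>w)}(V)$. Hence $\psi_{P(V)}$ is bijective.

The source and target of $\psi$ commute with filtered colimits and reflexive coequalizers. So $\psi$ is bijective on all free algebras, and then on every $A=\operatorname{coeq}\bigl(P(P(A))\rightrightarrows P(A)\bigr)$. ∎
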